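\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\rn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Random local reflexivity and $L$--embedded Bochner spaces]{Random local reflexivity, $L$--embedded Bochner spaces and a problem of Lindenstrauss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guided by the proof of the noncompact Schauder fixed point theorem in random normed modules, we first establish a random principle of local reflexivity for the bidual of a Bochner space. From it we deduce the main theorem: if a Banach space $X$ is an $L$--summand in its bidual, then so is $L^1(\mu,X)$ for every measure $\mu$. Neither separability nor the Radon--Nikod\'ym property is assumed. We also construct a weakly sequentially complete dual space whose Bochner space has the finite--infinite intersection property for balls and yet is not complemented in its bidual. This answers in the negative a question raised by Lindenstrauss in 1964, and a separable counterexample is obtained as well. The main difficulty is that an element of $L^1(\mu,X)^{**}$ is in general neither a function nor a measure with values in $X^{**}$.
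\end{abstract}

\maketitle

\section*{Introduction and main results}

All Banach spaces below are real (see Remark \ref{rem:complex} for complex scalars) and are regarded as subspaces of their biduals. The classical Yosida--Hewitt theorem \cite{YH} shows that $L^1(\mu)^{**}$ is the $\ell_1$--direct sum of $L^1(\mu)$ and a space of singular functionals. A Banach space which lies in its bidual in this way is called $L$--embedded. Reflexive spaces, preduals of von Neumann algebras, $H^1$ and $L^1/H^1_0$ are examples, see \cite[Chapter IV]{HWW}. The splitting often serves as a substitute for compactness, notably in the fixed point theorem of Bader, Gelander and Monod \cite{BGM}.

A different substitute for compactness was developed by Guo, Wang, Xu, Yuan and Chen \cite{GWXYC}. To prove a Schauder theorem for noncompact sets of random elements, they solve an approximate problem on each piece of a countable partition by a classical finite--dimensional theorem, glue the solutions by $\sigma$--stability, and then take a limit in a way which may depend on the sample point. We apply this method to the bidual of a Bochner space. It shows that $L^1(\mu,X)$ is $L$--embedded whenever $X$ is (Theorem \ref{thm:main}). We also give a negative solution of Lindenstrauss's problem on intersections of balls (Theorems \ref{thm:balls} and \ref{thm:example}).

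Section \ref{sec:pre} surveys the two problems, collects the prerequisites and states the results. Section \ref{sec:rlr} develops random local reflexivity and the resulting fiber representation (Theorem \ref{thm:fiber}). Theorems \ref{thm:main} and \ref{thm:balls} are proved in Section \ref{sec:proofs}, and Theorem \ref{thm:example} in Section \ref{sec:example}. Section \ref{sec:end} contains some remarks and a remaining question.

\section{Bochner spaces in their biduals. Prerequisites.}\label{sec:pre}

\subsection{$L$--embedded spaces, contractive projections and intersections of balls}

\begin{definition}
A Banach space $X$ is said
\begin{enumerate}[(1)]
\item to be \emph{$L$--embedded} if there is a linear map $Q:X^{**}\to X$, called the $L$--projection, such that
\begin{equation}\label{eq:L}
\|z-y\|=\|z-Qz\|+\|Qz-y\|\qquad(z\in X^{**},\ y\in X);
\end{equation}
\item to be \emph{constrained} if there is a contractive linear projection of $X^{**}$ onto $X$;
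\item to have the \emph{finite--infinite intersection property} (briefly, $IP_{f,\infty}$) if a family of closed balls of $X$ has a common point whenever each of its finite subfamilies does.
\end{enumerate}
\end{definition}

Every dual space is constrained, and $(1)\Rightarrow(2)\Rightarrow(3)$. We need the following known facts.

\begin{proposition}[{\cite[IV.1.5 and IV.2.2]{HWW}, \cite{GK,BD}}]\label{prop:known}
\leavevmode
\begin{enumerate}[$(1)$]
\item An $\ell_1$--sum of $L$--embedded spaces is $L$--embedded.
\item An $L$--embedded space is weakly sequentially complete.
\item $X$ has $IP_{f,\infty}$ iff for each $z\in X^{**}$ there is $x\in X$ with $\|x-y\|\le\|z-y\|$ for all $y\in X$.
\end{enumerate}
\end{proposition}

The first problem belongs to the stability theory of \cite[Chapter IV]{HWW}. Its counterpart for contractive projections was studied by Rao \cite{Rao94,Rao99} and Emmanuele \cite{Em96}.

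\begin{problem}\label{prob:L}
Is the Bochner space $L^1(\mu,X)$ $L$--embedded whenever $X$ is?
\end{problem}

The answer is known to be affirmative for reflexive $X$, by the vector--valued Yosida--Hewitt decomposition \cite{Lev}. It is also affirmative for preduals of von Neumann algebras, since $L^1(\mu,X)$ is then again such a predual. The other positive results known to us rely on the Radon--Nikod\'ym property or on a concrete ambient structure, see \cite{Em96,Rao94,Rao99}. For general $X$, two consequences of $L$--embeddedness are known to pass to $L^1(\mu,X)$. These are weak sequential completeness, by Talagrand \cite{Ta84}, and Pe\l czy\'nski's property $(V^*)$ \cite{Pf}, by Randrianantoanina \cite{Ran}. On the other hand, if $X$ contains $c_0$, then $L^1([0,1],X)$ contains a complemented copy of $c_0$ \cite{Em88} and so is not complemented in its bidual, even if $X$ is a dual space. See also \cite{DE}.

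The second problem was raised by Lindenstrauss \cite{Li64}, and was repeated by Godefroy and Kalton \cite{GK} and by Bandyopadhyay and Dutta \cite{BD}.

\begin{problem}\label{prob:Lin}
Is every Banach space with $IP_{f,\infty}$ constrained?
\end{problem}

By Proposition \ref{prop:known}(3), the question is whether contractive projections onto $X$ from each space $X+\R z$, $z\in X^{**}$, force one from all of $X^{**}$. Lindenstrauss \cite{Li64b} showed that this fails if $X^{**}$ is replaced by an arbitrary superspace. Affirmative answers under additional hypotheses are given in \cite{GK,BD}. To the best of our knowledge, both problems have remained open in general.

\subsection{$\sigma$--stability and two classical principles}

From now on $(\Omega,\cF,P)$ is a probability space, and $I_A$ is the indicator of $A\in\cF$. We write $L^0(\cF,X)$ for the space of equivalence classes of strongly measurable $X$--valued functions, and identify $X$ with the constant functions. With the $L^0$--norm $g\mapsto\|g(\cdot)\|$, this is the basic example of a random normed module \cite{Guo}. For $g\in L^1(P,X)$, the symbol $\|g\|$ without an argument denotes the integral norm.

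\begin{definition}[\cite{Guo}]
A nonempty set $S\subset L^0(\cF,X)$ is \emph{$\sigma$--stable} if $\sum_nI_{A_n}g_n\in S$ whenever $g_n\in S$ and $\{A_n\}$ is a countable measurable partition of $\Omega$.
\end{definition}

For instance, $\{g:\|g(\cdot)\|\le h\}$ is $\sigma$--stable for each $h\ge0$, and it is contained in $L^1(P,X)$ when $h$ is integrable.

The part played in \cite{GWXYC} by Brouwer's theorem will be played here by the principle of local reflexivity.

\begin{proposition}[\cite{JRZ}]\label{prop:plr}
Let $Z$ be a Banach space, let $V\subset Z^{**}$ and $V'\subset Z^*$ be finite--dimensional subspaces, and let $\delta>0$. There is a linear map $T:V\to Z$ such that $\|T\|\le1+\delta$, $Tv=v$ for $v\in V\cap Z$, and $\langle Tv,\Psi\rangle=\langle v,\Psi\rangle$ for $v\in V$ and $\Psi\in V'$.
\end{proposition}

Let $ba(P)$ be the space of bounded finitely additive real measures on $\cF$ which vanish on $P$--null sets.

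\begin{proposition}[\cite{YH}]\label{prop:yh}
Each $m\in ba(P)$ has a unique decomposition
\[
m(A)=\int_A\rho(m)\,dP+m_p(A),
\]
where $\rho(m)\in L^1(P)$ and $m_p$ is purely finitely additive. The maps $m\mapsto\rho(m)$ and $m\mapsto m_p$ are linear and positive, and they commute with restriction to measurable sets. If $m\ge0$, then $\Omega$ has a countable measurable partition on each piece of which $m_p$ vanishes.
\end{proposition}

\subsection{The Bochner space over an $L$--embedded space}

Our main result solves Problem \ref{prob:L}.

\begin{theorem}\label{thm:main}
Let $X$ be a Banach space and $\mu$ a measure with $L^1(\mu)\ne\{0\}$. Then $L^1(\mu,X)$ is $L$--embedded iff $X$ is $L$--embedded.
\end{theorem}

For $X=\R$ this is the Yosida--Hewitt splitting. By \cite[Theorem A]{BGM}, the surjective isometries of an $L$--embedded space which preserve a given nonempty bounded set have a common fixed point. Hence we obtain a fixed point theorem with no compactness hypothesis.

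\begin{corollary}
If $X$ is $L$--embedded, then every group of isometries of $L^1(\mu,X)$ with a bounded orbit has a fixed point.
\end{corollary}

An $L$--embedded space may fail the Radon--Nikod\'ym property. Nevertheless, every measure with values in such a space has a canonical differentiable part. Let $cabv(P,X)$ be the space of $P$--continuous countably additive $X$--valued measures of finite variation, with the variation norm.

\begin{corollary}
If $X$ is $L$--embedded, there is a linear map $m\mapsto f_m$ from $cabv(P,X)$ to $L^1(P,X)$ such that
\[
\|m-g\,dP\|=\|m-f_m\,dP\|+\|f_m-g\|\qquad(g\in L^1(P,X)).
\]
\end{corollary}

Indeed, let $\iota m\in L^1(P,X)^{**}$ be the weak$^*$ limit of $\sum_{A\in\mathcal A}I_A\,m(A)/P(A)$ along a fixed ultrafilter extending the refinement filter on the finite partitions $\mathcal A$, null pieces being omitted. Then $\iota$ is a linear contraction and $\iota(g\,dP)=g$. Testing against simple $X^*$--valued functions shows that $\iota$ is isometric. It remains to apply the $L$--projection to $\iota m$.

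We now outline the proof of Theorem \ref{thm:main}. An element $\xi\in L^1(P,X)^{**}$ has averages in $X^{**}$ over measurable sets, but these may lose all information about it. For example, let $r_n$ be the Rademacher functions and let $\xi$ be a weak$^*$ cluster point of the sequence $r_ne_n$ of $L^1([0,1],\ell_1)$. Then $\|\xi\|=1$, while all averages of $\xi$ vanish.

We therefore proceed in three steps. First we equip $L^1(P,X)^{**}$ with a random seminorm. Next we approximate $\xi$ by functions which satisfy finitely many prescribed inequalities \emph{almost surely}. They are found on small sets and glued by $\sigma$--stability. Finally we use weak$^*$ compactness in $X^{**}$ for one $\omega$ at a time. The limits need not be measurable, but their $L$--projections turn out to be. We borrow the scheme of \cite{GWXYC}, not the fixed point theorem itself. The second step is also related to the Helly theorem for random normed modules of Guo and Shi \cite{GS}.

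\subsection{Intersections of balls in Bochner spaces and Lindenstrauss's problem}

Property $IP_{f,\infty}$ asks only for a nonlinear choice of points, and such choices can be randomized in the following two situations.

\begin{theorem}\label{thm:balls}
Let $X$ be a Banach space.
\begin{enumerate}[$(1)$]
\item If $X$ is separable and has $IP_{f,\infty}$, then $L^1(P,X)$ has $IP_{f,\infty}$.
\item Let $F\subset X$ be a reflexive subspace such that $X/F$ is $L$--embedded, and let $X^\sharp$ denote $X$ with the equivalent norm $\|x\|+\dist(x,F)$. Then $L^1(P,X^\sharp)$ has $IP_{f,\infty}$.
\end{enumerate}
\end{theorem}

Linear projections, in contrast, can be destroyed by randomization even in the absence of $c_0$.

\begin{theorem}\label{thm:example}
Let $P$ be the coin--tossing measure on $\{0,1\}^{\mathbb N}$. There is a weakly sequentially complete Banach space $E$, isometric to the dual of a separable space, such that
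\begin{enumerate}[$(1)$]
\item $L^1(P,E)$ has $IP_{f,\infty}$;
\item there is no bounded linear projection of $L^1(P,E)^{**}$ onto $L^1(P,E)$.
\end{enumerate}
Moreover, $E$ has a separable subspace $E_0$ such that the separable space $L^1(P,E_0)$ also satisfies $(1)$ and $(2)$.
\end{theorem}

Thus Problem \ref{prob:Lin} has a negative answer even in its isomorphic form: a separable space with $IP_{f,\infty}$ need not be isomorphic to a complemented subspace of any dual space. Theorem \ref{thm:example} also shows that Theorem \ref{thm:main} has no analogue for weakly sequentially complete constrained spaces.

Two ingredients of the construction have precedents. Cabello S\'anchez and Castillo \cite{CC} constructed twisted sums of dual spaces which are not complemented in their biduals. Talagrand \cite{Ta83} used a random branch of the dyadic tree to refute the stability of the Dunford--Pettis property in vector--valued function spaces.

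\section{Random local reflexivity and the fiber representation}\label{sec:rlr}

In this section $X$ is an arbitrary Banach space and $Z=L^1(P,X)$. Multiplication by $I_A$ on $Z$ and its second adjoint are both denoted by $I_A$. Since $Z=I_AZ\oplus_1I_{A^c}Z$, we have
\[
\|\xi\|=\|I_A\xi\|+\|I_{A^c}\xi\|\qquad(\xi\in Z^{**}).
\]
Consequently, for $\xi\in Z^{**}$ and $\Phi$ in the unit ball $B_{Z^*}$, the set functions
\[
m_\xi(A)=\|I_A\xi\|,\qquad m_{\xi,\Phi}(A)=\langle I_A\xi,\Phi\rangle
\]
belong to $ba(P)$, and $-m_\xi\le m_{\xi,\Phi}\le m_\xi$. Put
\[
\rn{\xi}=\rho(m_\xi),\qquad [\xi,\Phi]=\rho(m_{\xi,\Phi}),\qquad s(\xi)=(m_\xi)_p(\Omega).
\]
The first two are integrable random variables, and the third is a number.

For a $d$--tuple $v=(v_1,\dots,v_d)$ in a vector space and $t\in\R^d$, write $v_t=\sum_it_iv_i$. For a closed subspace $Y\subset X$ we identify $Y^{**}$ with $Y^{\perp\perp}\subset X^{**}$.

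\begin{definition}
A closed subspace $Y\subset X$ is \emph{reflecting} if every finite family of open balls with centers in $Y$ which has a common point in $X$ also has one in $Y$.
\end{definition}

This section is devoted to the following representation.

\begin{theorem}\label{thm:fiber}
Let $\xi_1,\dots,\xi_d\in Z^{**}$ and let $Y_0$ be a separable subspace of $X$. There are a separable reflecting subspace $Y\supset Y_0$ and, for almost every $\omega$, vectors $z_1(\omega),\dots,z_d(\omega)\in Y^{**}$ such that for each $t\in\Q^d$ and each $g\in L^1(P,Y)$,
\begin{equation}\label{eq:fiber}
\|z_t(\omega)-g(\omega)\|=\rn{\xi_t-g}(\omega)\quad\text{a.s.}
\end{equation}
\end{theorem}

No measurability of the maps $z_i$ is asserted. Two lemmas prepare the proof.

\begin{lemma}\label{lem:seminorm}
Let $\xi,\eta\in Z^{**}$, $g\in Z$, $A\in\cF$, $a\in\R$ and $\Phi\in B_{Z^*}$.
\begin{enumerate}[$(1)$]
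\item $\rn{a\xi}=|a|\,\rn{\xi}$, $\rn{\xi+\eta}\le\rn{\xi}+\rn{\eta}$, $\rn{I_A\xi}=I_A\rn{\xi}$ and $\rn{g}=\|g(\cdot)\|$.
\item $\|\xi-g\|=\int\rn{\xi-g}\,dP+s(\xi)$.
\item $[\xi,\Phi]$ is linear in $\xi$, $[I_A\xi,\Phi]=I_A[\xi,\Phi]$ and $|[\xi,\Phi]|\le\rn{\xi}$.
\item If $\Gamma\subset B_{Z^*}$ is countable and $\sup_{\Phi\in\Gamma}\langle\xi,\Phi\rangle=\|\xi\|$, then $\sup_{\Phi\in\Gamma}[\xi,\Phi]=\rn{\xi}$ a.s.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $m_{a\xi}=|a|m_\xi$, $m_{\xi+\eta}\le m_\xi+m_\eta$, $m_{I_A\xi}=m_\xi(A\cap\cdot)$ and $m_g=\|g(\cdot)\|\,dP$. Hence (1) follows from Proposition \ref{prop:yh}, and (3) follows in the same way.

These relations also show that $s$ is a seminorm vanishing on $Z$. Thus $s(\xi-g)=s(\xi)$, which gives (2).

The measure $m_\xi-m_{\xi,\Phi}$ is nonnegative, so it dominates its countably additive part. Therefore
\[
0\le\int\big(\rn{\xi}-[\xi,\Phi]\big)\,dP\le\|\xi\|-\langle\xi,\Phi\rangle .
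\]
Together with (3), this gives (4).
\end{proof}

\begin{lemma}[Random local reflexivity]\label{lem:rlr}
Let $\xi_1,\dots,\xi_d\in Z^{**}$, let $C\subset\R^d\times X$ and $\Gamma\subset B_{Z^*}$ be finite, and let $\varepsilon>0$. There is $u\in Z^d$ such that, almost surely,
\begin{equation}\label{eq:rlr}
\begin{aligned}
\|u_t(\cdot)-y\|&\le\rn{\xi_t-y}+\varepsilon &&\text{for }(t,y)\in C,\\
\big|[u_i,\Phi]-[\xi_i,\Phi]\big|&\le\varepsilon &&\text{for }i\le d,\ \Phi\in\Gamma .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $C$ contains $(e_i,0)$ for each unit vector $e_i$ of $\R^d$. Call $B\in\cF$ \emph{good} if some $u\in Z^d$ satisfies \eqref{eq:rlr} a.s.\ on $B$.

\emph{Step 1: gluing.} Let $B_1,B_2,\dots$ be disjoint good sets with corresponding tuples $u^1,u^2,\dots$, and put $u=\sum_kI_{B_k}u^k$. Each $I_{B_k}u^k_i$ lies in the $\sigma$--stable set $\{g:\|g(\cdot)\|\le\rn{\xi_i}+\varepsilon\}\subset Z$, and so does $0$. Hence $u\in Z^d$. By Lemma \ref{lem:seminorm}(3), $[u_i,\Phi]=[u_i^k,\Phi]$ on $B_k$. Thus $\bigcup_kB_k$ is good.

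Measurable subsets of good sets are good, so all countable unions of good sets are good. In particular there is a good set of largest probability. It now suffices to show that each $A$ with $P(A)>0$ contains a good set of positive probability.

\emph{Step 2: the local problem.} By Proposition \ref{prop:yh} we may shrink $A$, keeping $P(A)>0$, so that $(m_{\xi_t-y})_p(A)=0$ for all $(t,y)\in C$. Since $-m_{\xi_i}\le m_{\xi_i,\Phi}\le m_{\xi_i}$, we then have, for every measurable $B\subset A$,
\begin{equation}\label{eq:onA}
\|I_B(\xi_t-y)\|=\int_B\rn{\xi_t-y}\,dP,\qquad
\langle I_B\xi_i,\Phi\rangle=\int_B[\xi_i,\Phi]\,dP .
\end{equation}

Apply Proposition \ref{prop:plr} to the span of the $\xi_i$ and of the constant functions $y$ occurring in $C$, letting $V'$ increase and $\delta$ decrease. We obtain a bounded net $u^\alpha\in Z^d$ such that $u^\alpha_i\to\xi_i$ weak$^*$ and
\[
\limsup_\alpha\|u_t^\alpha-y\|\le\|\xi_t-y\|\qquad((t,y)\in C).
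\]
For each $B\in\cF$, weak$^*$ lower semicontinuity gives
\[
\liminf_\alpha\|I_B(u_t^\alpha-y)\|\ge\|I_B(\xi_t-y)\|,
\]
and the same holds for $B^c$. The norms on $B$ and $B^c$ add up to the full norm. Hence $\|I_B(u_t^\alpha-y)\|\to\|I_B(\xi_t-y)\|$. Also $\langle I_Bu_i^\alpha,\Phi\rangle\to\langle I_B\xi_i,\Phi\rangle$.

The net is bounded and simple functions are dense in $L^\infty(A)$. So \eqref{eq:onA} yields
\[
\|u^\alpha_t(\cdot)-y\|\to\rn{\xi_t-y},\qquad [u_i^\alpha,\Phi]\to[\xi_i,\Phi]\qquad\text{weakly in }L^1(A).
\]
By Mazur's theorem in a finite power of $L^1(A)$, there are finitely supported convex weights $\lambda_\alpha$ for which the function
\[
e=\sum_{(t,y)\in C}\Big|\sum_\alpha\lambda_\alpha\|u_t^\alpha(\cdot)-y\|-\rn{\xi_t-y}\Big|
+\sum_{i\le d,\ \Phi\in\Gamma}\Big|\sum_\alpha\lambda_\alpha[u_i^\alpha,\Phi]-[\xi_i,\Phi]\Big|
\]
satisfies $\int_Ae\,dP<\varepsilon P(A)$. Then $B=A\cap\{e<\varepsilon\}$ has positive probability. By convexity of the norm and linearity of $[\cdot,\Phi]$, the tuple $u=\sum_\alpha\lambda_\alpha u^\alpha$ satisfies \eqref{eq:rlr} on $B$.
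\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:fiber}}]
For each $(t,y)\in\Q^d\times X$ fix a countable set $\Gamma(t,y)\subset B_{Z^*}$ on which the supremum of $\xi_t-y$ equals $\|\xi_t-y\|$.

We construct countable sets $D_1\subset D_2\subset\cdots$ in $X$ and tuples $u^n\in Z^d$. Let $D_1$ be a countable dense subset of $Y_0$ containing $0$. Once $D_n$ is defined, fix enumerations of the countable sets
\[
\Q^d\times D_n\qquad\text{and}\qquad\bigcup\{\Gamma(t,y):(t,y)\in\Q^d\times D_n\}.
\]
Let $C_n$ consist of the first $n$ terms of each enumeration of the first kind fixed so far. Define $\Gamma_n$ in the same way from the enumerations of the second kind. Let $u^n$ be given by Lemma \ref{lem:rlr} for $C_n$, $\Gamma_n$ and $\varepsilon=1/n$. Choose a countable set $D_{n+1}$ such that
\begin{enumerate}[(a)]
\item $D_{n+1}$ contains the rational span of $D_n$;
\item the closure of $D_{n+1}$ contains almost all values of $u^n_1,\dots,u^n_d$;
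\item $D_{n+1}$ meets each nonempty finite intersection of open balls of $X$ with centers in $D_n$ and rational radii.
\end{enumerate}
Put $D=\bigcup_nD_n$, $Y=\overline D$ and $\Gamma=\bigcup_n\Gamma_n$. By (a), $Y$ is a separable subspace containing $Y_0$. By (b), $u^n_i\in L^1(P,Y)$. If an open ball with center in $Y$ contains a point $x$, then it contains an open ball with center in $D$ and rational radius which still contains $x$. So $Y$ is reflecting by (c). The sets $C_n$ increase to $\Q^d\times D$, the sets $\Gamma_n$ increase to $\Gamma$, and $\Gamma(t,y)\subset\Gamma$ for $(t,y)\in\Q^d\times D$.

Let $\Phi\in\Gamma$. Outside a null set, the map $y\mapsto[y,\Phi](\omega)$ is $\Q$--linear on $D$ and bounded by $\|y\|$. It therefore extends to a functional $\varphi_\Phi(\omega)\in B_{Y^*}$. For $g\in L^1(P,Y)$ we have
\[
[g,\Phi](\omega)=\langle g(\omega),\varphi_\Phi(\omega)\rangle\quad\text{a.s.}
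\]
By Lemma \ref{lem:seminorm}(3), this holds first for simple $D$--valued $g$ and then for all $g$ by approximation. In particular it holds for $g=u_i^n$.

Only countably many almost sure relations are used in this paragraph, so we fix $\omega$ outside a single null set. Each sequence $(u_i^n(\omega))_n$ is bounded, since $(e_i,0)\in C_n$ for large $n$. Let $z_i(\omega)\in Y^{**}$ be its weak$^*$ limit along a fixed free ultrafilter on $\mathbb N$. Let $(t,y)\in\Q^d\times D$. The first line of \eqref{eq:rlr} gives
\[
\|z_t(\omega)-y\|\le\rn{\xi_t-y}(\omega),
\]
and the second line gives
\[
\langle z_t(\omega)-y,\varphi_\Phi(\omega)\rangle=[\xi_t-y,\Phi](\omega)\qquad(\Phi\in\Gamma).
\]
Taking the supremum over $\Phi\in\Gamma(t,y)$ and using Lemma \ref{lem:seminorm}(4), we obtain the reverse inequality.

Thus \eqref{eq:fiber} holds for constant $g\in D$. By Lemma \ref{lem:seminorm}(1) it holds for simple $D$--valued $g$. Both sides change by at most $\|g(\omega)-g'(\omega)\|$ when $g$ is replaced by $g'$. Hence \eqref{eq:fiber} holds for all $g\in L^1(P,Y)$.
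\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:balls}}\label{sec:proofs}

The next lemma keeps the $L$--projections of the fibers inside a separable space. For Theorem \ref{thm:main} with separable $X$ one could simply take $Y=X$. The lemma is close to known facts on subspaces of $L$--embedded spaces, cf.\ \cite[IV.1]{HWW} and \cite{Rao01}.

\begin{lemma}\label{lem:reflect}
Let $X$ be $L$--embedded with $L$--projection $Q$, and let $Y\subset X$ be a reflecting subspace. Then $Q(Y^{**})\subset Y$. In particular, $Y$ is $L$--embedded.
\end{lemma}

\begin{proof}
Let $z\in Y^{**}$, $x=Qz$ and $c=\|z-x\|$. Suppose that $x\notin Y$. Then $Y$ is the kernel of a continuous functional $\psi$ on $Y+\R x$, and $\langle z,\psi\rangle=0$. Apply Proposition \ref{prop:plr} in $Y+\R x$ to the span of $z$ and $x$, with $\psi\in V'$. We get a net $y_\alpha\in Y$ such that $y_\alpha\to z$ weak$^*$ and $\limsup_\alpha\|y_\alpha-x\|\le c$.

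Since $Y$ is reflecting, the weak$^*$ compact sets
\[
\{w\in Y^{**}:\|w-y\|\le\|x-y\|+\delta\}\qquad(y\in Y,\ \delta>0)
\]
have the finite intersection property. Let $w$ be a common point. By \eqref{eq:L},
\[
\|x-y_\alpha\|\ge\|w-y_\alpha\|=\|w-Qw\|+\|Qw-y_\alpha\| .
\]
Passing to the limit and using \eqref{eq:L} again, we get
\[
c\ge\|w-Qw\|+\|Qw-z\|=\|w-Qw\|+\|Qw-x\|+c .
\]
Hence $x=Qw=w\in X\cap Y^{\perp\perp}=Y$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
\textbf{Necessity.} The space $X$ is isometric to the range of a contractive projection on $L^1(\mu,X)$, namely averaging over a set of finite positive measure. The range of a contractive projection is reflecting, so Lemma \ref{lem:reflect} applies.

\textbf{Sufficiency.} Choose a maximal family of sets of finite positive measure with pairwise null intersections. It represents $L^1(\mu,X)$ as an $\ell_1$--sum of Bochner spaces over probability measures. By Proposition \ref{prop:known}(1), it is enough to treat $Z=L^1(P,X)$. Let $Q$ be the $L$--projection of $X$. For each $\xi\in Z^{**}$ fix a sequence $g_n^\xi\in Z$ with $\|\xi-g_n^\xi\|\to\dist(\xi,Z)$.

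Let $\xi_1,\xi_2\in Z^{**}$ and $g_0\in Z$ be arbitrary, and let $t$ range over $(1,0)$, $(0,1)$ and $(1,1)$. Choose a separable subspace $Y_0$ containing almost all values of $g_0$ and of all the functions $g_n^{\xi_t}$. Take $Y$, $z_1$ and $z_2$ from Theorem \ref{thm:fiber}, and put
\[
f_t(\omega)=Qz_t(\omega),\qquad c_t(\omega)=\|z_t(\omega)-f_t(\omega)\| .
\]
By Lemma \ref{lem:reflect}, $f_t(\omega)\in Y$. By \eqref{eq:L} and \eqref{eq:fiber}, for each $g\in L^1(P,Y)$,
\begin{equation}\label{eq:center}
\rn{\xi_t-g}(\omega)=c_t(\omega)+\|f_t(\omega)-g(\omega)\|\quad\text{a.s.}
\end{equation}

Let $D$ be a countable dense subset of $Y$. Outside one null set, \eqref{eq:center} holds for all constants $y\in D$. We set $f_t=0$ and $c_t=0$ on that null set. Off it, $c_t=\inf_{y\in D}\rn{\xi_t-y}$, because $f_t(\omega)\in\overline D$. So $c_t$ is measurable. By \eqref{eq:center}, $\|f_t(\cdot)-y\|$ is then measurable for each $y\in D$. As $Y$ is separable, $f_t$ is strongly measurable. It is integrable since $\|f_t(\cdot)\|\le\rn{\xi_t}$.

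We may therefore take $g=f_t$ in \eqref{eq:center}, which gives $c_t=\rn{\xi_t-f_t}$. Integrating \eqref{eq:center} and using Lemma \ref{lem:seminorm}(2), we obtain
\begin{equation}\label{eq:split}
\|\xi_t-g\|=\|\xi_t-f_t\|+\|f_t-g\|\qquad(g\in L^1(P,Y)).
\end{equation}
In particular,
\[
\|f_t-g_n^{\xi_t}\|\le\|\xi_t-g_n^{\xi_t}\|-\dist(\xi_t,Z)\longrightarrow0 .
\]

Since $\xi_1$ was arbitrary, the limit $\pi\xi=\lim_ng_n^\xi$ exists in $Z$ for every $\xi\in Z^{**}$. Moreover $f_t=\pi\xi_t$, whatever choices were made above. Since $g_0$ was arbitrary, \eqref{eq:split} gives
\[
\|\xi-g\|=\|\xi-\pi\xi\|+\|\pi\xi-g\|\qquad(\xi\in Z^{**},\ g\in Z).
\]
Thus $\pi\xi$ is the unique nearest point to $\xi$ in $Z$, and so $\pi$ is homogeneous. Finally, $f_{(1,1)}=f_{(1,0)}+f_{(0,1)}$ by linearity of $Q$, so $\pi$ is additive. Hence $\pi$ is an $L$--projection.
\end{proof}

\begin{remark}\label{rem:reflexive}
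If $X$ is reflexive, then $c_t=0$ in the above proof. Hence $\rn{\xi-\pi\xi}=0$ for every $\xi\in L^1(P,X)^{**}$.
\end{remark}

\begin{remark}\label{rem:complex}
Theorem \ref{thm:main} also holds for complex spaces. An $L$--projection of the underlying real space is the nearest point map. It therefore commutes with multiplication by $i$, and so is complex linear.
\end{remark}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:balls}}]
Let $Z=L^1(P,X)$ and $\xi\in Z^{**}$. In both parts we verify the condition in Proposition \ref{prop:known}(3).

(1). Apply Theorem \ref{thm:fiber} with $d=1$ and $Y_0=X$. Let $D\ni0$ be countable and dense in $X$. The set
\[
\{(\omega,x):\|x-y\|\le\rn{\xi-y}(\omega)\text{ for all }y\in D\}
\]
is measurable in the product of $\cF$ and the Borel $\sigma$--algebra of $X$. Almost all of its sections are nonempty, by \eqref{eq:fiber} and Proposition \ref{prop:known}(3). The von Neumann--Aumann theorem \cite[Theorem III.22]{CV} states that such a set contains $(\omega,f(\omega))$ for almost all $\omega$, for some measurable $f$. Taking $y=0$ shows that $f\in Z$. By Lemma \ref{lem:seminorm}(1) and approximation by simple functions, $\|f(\cdot)-g(\cdot)\|\le\rn{\xi-g}$ for all $g\in Z$. Integration gives $\|f-g\|\le\|\xi-g\|$.

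(2). All norms below are the original ones. Let $q:Z\to L^1(P,X/F)$ be the pointwise quotient map. It is a metric surjection with kernel $Z_F=L^1(P,F)$. Hence $q^{**}$ maps the closed unit ball onto the closed unit ball and has kernel $Z_F^{**}$. The map $g\mapsto(g,qg)$ embeds $L^1(P,X^\sharp)$ isometrically in $Z\oplus_1L^1(P,X/F)$. So the norm of $\xi$ in $L^1(P,X^\sharp)^{**}$ is $\|\xi\|+\|q^{**}\xi\|$.

By Theorem \ref{thm:main}, $L^1(P,X/F)$ is $L$--embedded. Write $q^{**}\xi=l+l_s$, where $l$ is the $L$--projection of $q^{**}\xi$. Choose $f_0\in Z$ with $qf_0=l$, and $\eta\in Z^{**}$ with $q^{**}\eta=l_s$ and $\|\eta\|=\|l_s\|$. Then $\zeta=\xi-\eta-f_0$ belongs to $Z_F^{**}$.

By Remark \ref{rem:reflexive} there is $f_1\in Z_F$ with $\rn{\zeta-f_1}=0$. This random seminorm is the same in $Z_F^{**}$ and in $Z^{**}$, because the inclusion is isometric and commutes with each $I_A$. Put $f=f_0+f_1$. For $g\in Z$ we have $\xi-\eta-g=(\zeta-f_1)+(f-g)$, so $\rn{\xi-\eta-g}=\|f(\cdot)-g(\cdot)\|$. By Lemma \ref{lem:seminorm}(2),
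\[
\|f-g\|\le\|\xi-\eta-g\|\le\|\xi-g\|+\|l_s\| .
\]
On the other hand,
\[
\|q(f-g)\|=\|l-qg\|=\|q^{**}(\xi-g)\|-\|l_s\| .
\]
Adding these two relations gives
\[
\|f-g\|+\|q(f-g)\|\le\|\xi-g\|+\|q^{**}(\xi-g)\|,
\]
as required.
\end{proof}

\section{Proof of Theorem \ref{thm:example}}\label{sec:example}

Embed $H_n=\ell_1^n$ isometrically in $W_n=\ell_\infty^{2^n}$. The least norm of a projection of $W_n$ onto $H_n$ is the projection constant of $\ell_1^n$, which tends to infinity \cite{Gr}. Consider the separable reflexive spaces
\[
W=\Big(\bigoplus_nW_n\Big)_{2},\qquad H=\Big(\bigoplus_nH_n\Big)_{2},\qquad G=W/H=\Big(\bigoplus_nW_n/H_n\Big)_{2},
\]
and let $\kappa:W\to G$ be the quotient map. On each of these spaces, $R_k$ denotes the projection onto the first $k$ summands, with $R_0=0$. Thus $\kappa R_k=R_k\kappa$.

\begin{lemma}\label{lem:obstruction}
There is no bounded operator $V:W\to W$ such that $V$ is the identity on $H$ and $\kappa V$ is compact.
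\end{lemma}

\begin{proof}
Suppose that $V$ is such an operator. Let $V_n=(R_n-R_{n-1})V|_{W_n}$, and let $\kappa_n:W_n\to W_n/H_n$ be the quotient map. On $G$, the operators $R_n-R_{n-1}$ tend to $0$ uniformly on compact sets. Hence $\|\kappa_nV_n\|\le\frac12$ for large $n$.

The operator $\mathrm{id}-V_n$ vanishes on $H_n$. So $\mathrm{id}-V_n=L_n\kappa_n$ for some $L_n:W_n/H_n\to W_n$ with $\|L_n\|\le1+\|V\|$. From $(\mathrm{id}-\kappa_nL_n)\kappa_n=\kappa_nV_n$ we get $\|\mathrm{id}-\kappa_nL_n\|\le\frac12$. Therefore
\[
\mathrm{id}-L_n(\kappa_nL_n)^{-1}\kappa_n
\]
is a projection of $W_n$ onto $H_n$ of norm at most $3+2\|V\|$. This is impossible for large $n$.
\end{proof}

We now construct the space. Let $\Delta=\{0,1\}^{\mathbb N}$, and let $\tau|n$ denote the first $n$ digits of $\tau\in\Delta$. Define the separable reflexive space
\[
F=\Big(\bigoplus_{n\ge1}\ \bigoplus_{b\in\{0,1\}^n}H_n\Big)_2 .
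\]
For $\tau\in\Delta$, let $j_\tau:H\to F$ be the isometry which places the $n$th coordinate at the node $\tau|n$ and $0$ at all other nodes. Let $p_\tau:F\to H$ be the contraction $p_\tau a=(a_{\tau|n})_n$. The maps $\tau\mapsto j_\tau h$, $\tau\mapsto j_\tau^*a^*$ and $\tau\mapsto p_\tau a$ are locally constant for finitely supported vectors, and hence norm continuous for all vectors.

For $\omega\in\Delta$ and $k\ge0$, let $\Delta_k(\omega)$ be the set of $\tau$ which first differ from $\omega$ at the digit $k+1$. Then
\begin{equation}\label{eq:pj}
p_\omega j_\omega=\mathrm{id}_H,\qquad p_\omega j_\tau=R_k\quad\text{for }\tau\in\Delta_k(\omega).
\end{equation}

Let $M(W)=C(\Delta,W^*)^*$ be the space of $W$--valued Borel measures of finite variation on $\Delta$, and define $M(H)\subset M(W)$ likewise. Let $J:M(H)\to F$ be the adjoint of the contraction $F^*\to C(\Delta,H^*)$ given by $a^*\mapsto(\tau\mapsto j_\tau^*a^*)$. Thus $J\nu=\int j_\tau\,d\nu(\tau)$, and $J(\delta_\tau\otimes h)=j_\tau h$. By \eqref{eq:pj},
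\begin{equation}\label{eq:pJ}
p_\omega J\nu=\nu(\{\omega\})+\sum_{k\ge0}R_k\,\nu(\Delta_k(\omega))\qquad(\nu\in M(H)).
\end{equation}
Define
\[
N=\{(\nu,-J\nu):\nu\in M(H)\},\qquad X=\big(M(W)\oplus_1F\big)/N,
\]
and write $\overline{(\nu,a)}$ for the class of $(\nu,a)$. Since $\|J\|\le1$, the map $a\mapsto\overline{(0,a)}$ is isometric, and we regard $F$ as a subspace of $X$. Note that
\begin{equation}\label{eq:dirac}
\overline{(\delta_\tau\otimes h,0)}=j_\tau h\qquad(h\in H,\ \tau\in\Delta).
\end{equation}

Let $\Delta^0$ be the countable set of eventually zero sequences. Let $X_0$ consist of the classes $\overline{(\nu,a)}$ with $a\in F$ and $\nu$ concentrated on $\Delta^0$. Finally, put $E=X^\sharp$ and $E_0=X_0^\sharp$, the norm in both cases being $\|x\|+\dist(x,F)$.

\begin{lemma}\label{lem:space}
\leavevmode
\begin{enumerate}[$(1)$]
\item $X_0$ is closed and separable, and $X/F$ and $X_0/F$ are $L$--embedded.
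\item $E$ is isometric to the dual of a separable space.
\item $E$ is weakly sequentially complete.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). We have $X/F=M(W)/M(H)$ isometrically. Choose a maximal family $(\mu_i)$ of mutually singular Borel probability measures on $\Delta$ which includes all Dirac measures. Reflexive spaces have the Radon--Nikod\'ym property \cite{DU}. So $M(W)=(\bigoplus_iL^1(\mu_i,W))_1$, and similarly for $H$. Hence
\[
X/F=\Big(\bigoplus_iL^1(\mu_i,G)\Big)_1 .
\]
The space $X_0$ is the preimage of the closed separable summand $\ell_1(\Delta^0,G)$, and $F$ is separable. Thus $X_0$ is closed and separable. Both quotients are $L$--embedded by Theorem \ref{thm:main} and Proposition \ref{prop:known}(1).

(2). The space $M(W)\oplus_1F$ is the dual of the separable space $C(\Delta,W^*)\oplus_\infty F^*$. The map $\nu\mapsto(\nu,-J\nu)$ is an adjoint operator and is bounded below. So its range $N$ is weak$^*$ closed, and $X$ is the dual of a separable space. The unit ball of $F$ is weakly compact, hence $F$ is weak$^*$ closed in $X$ by the Krein--\v Smulian theorem. Therefore $\dist(\cdot,F)$ is weak$^*$ lower semicontinuous. The equivalent norm of $E$ is thus weak$^*$ lower semicontinuous, so it is a dual norm.

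(3). Let $z\in X^{**}$ be the weak$^*$ limit of a weakly Cauchy sequence of $X$. By (1) and Proposition \ref{prop:known}(2), the image of $z$ in $(X/F)^{**}$ belongs to $X/F$. Hence $z\in X+F^{\perp\perp}=X$.
\end{proof}

In the next lemma the randomness of the branch $\omega$ is essential: a fixed measure has an atom at $\omega$ with probability zero.

\begin{lemma}\label{lem:theta}
There is a bounded operator $\Theta:L^1(P,X)\to W$ such that
\begin{enumerate}[$(1)$]
\item $\Theta\hat h=h$ for each $h\in H$, where $\hat h(\omega)=j_\omega h$;
\item $\kappa\Theta$ factors through a Banach space with the Schur property.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $\Lambda=(\bigoplus_{k\ge0}R_kG)_1$ is an $\ell_1$--sum of finite--dimensional spaces, so it has the Schur property. Let $\Sigma:\Lambda\to G$ be the contraction which adds the coordinates. For $x=\overline{(\nu,a)}\in X$ and $\omega\in\Delta$, put
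\begin{align*}
\theta_\omega x&=p_\omega a+\nu(\{\omega\})+\sum_{k\ge0}R_k\,\nu(\Delta_k(\omega))\in W,\\
\beta_\omega x&=\big(R_k\,\kappa\,\nu(\Delta_k(\omega))\big)_{k\ge0}\in\Lambda .
\end{align*}
The first expression vanishes on $N$ by \eqref{eq:pJ}, and the second because $\kappa H=\{0\}$. So $\theta_\omega$ and $\beta_\omega$ are well defined linear contractions on $X$.

For fixed $x$, both are Borel functions of $\omega$ with values in separable spaces. Indeed, $\omega\mapsto\nu(\Delta_k(\omega))$ is locally constant, and $\nu(\{\omega\})=0$ for all but countably many $\omega$. The latter fact also shows that $\kappa\theta_\omega x=\Sigma\beta_\omega x$ for $P$--almost all $\omega$.

For simple $f$ define
\[
\Theta f=\int\theta_\omega f(\omega)\,dP(\omega),\qquad Bf=\int\beta_\omega f(\omega)\,dP(\omega).
\]
These maps extend to contractions on $L^1(P,X)$, and $\kappa\Theta=\Sigma B$. This proves (2). For $f\in L^1(P,F)$, approximation by simple functions gives $\Theta f=\int p_\omega f(\omega)\,dP(\omega)$. So (1) follows from \eqref{eq:pj}.
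\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:example}}]
By Lemma \ref{lem:space}, $E$ is a weakly sequentially complete dual of a separable space, and $E_0$ is separable. By Lemma \ref{lem:space}(1) and Theorem \ref{thm:balls}(2), both $L^1(P,E)$ and $L^1(P,E_0)$ have $IP_{f,\infty}$.

Assertion (2) is not affected by equivalent renorming. So let $Z$ be $L^1(P,X)$ or $L^1(P,X_0)$, and suppose that $\Pi:Z^{**}\to Z$ is a bounded linear projection.

Let $\omega^n\in\Delta^0$ be $\omega|n$ followed by zeros. Define contractions $S_n:W\to Z$ by
\[
(S_nw)(\omega)=\overline{(\delta_{\omega^n}\otimes w,0)} .
\]
Each $S_nw$ is a simple $X_0$--valued function. Let $S:W\to Z^{**}$ be the pointwise weak$^*$ limit of $(S_n)$ along a free ultrafilter. It is a linear contraction. For $h\in H$, \eqref{eq:dirac} gives $(S_nh)(\omega)=j_{\omega^n}h$, and
\[
\|j_{\omega^n}h-j_\omega h\|\le2\|h-R_nh\|\longrightarrow0
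\]
uniformly in $\omega$. Hence $Sh=\hat h\in Z$.

Put $V=\Theta\Pi S:W\to W$. By Lemma \ref{lem:theta}(1), $V$ is the identity on $H$. By Lemma \ref{lem:theta}(2), $\kappa V$ factors through a space with the Schur property. Since $W$ is reflexive, $\kappa V$ is compact. This contradicts Lemma \ref{lem:obstruction}.
\end{proof}

\section{Concluding remarks}\label{sec:end}

For Problem \ref{prob:Lin} alone, the randomization can be removed. Fix $\omega\notin\Delta^0$. Then $\kappa\theta_\omega=\Sigma\beta_\omega$ on $X_0$. Repeat the last proof with $X_0$, $\theta_\omega$ and $w\mapsto(S_nw)(\omega)$ in place of $Z$, $\Theta$ and $S_n$. It shows that $E_0$ itself is not complemented in its bidual. Also, $E_0$ has $IP_{f,\infty}$ by Theorem \ref{thm:balls}(2) for the trivial probability space. No single $\omega$ can work for the dual space $E$, which is constrained. There the projection is lost only on passing to random elements.

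Theorems \ref{thm:main} and \ref{thm:example} differ for the following reason. An $L$--projection is determined by the distance function $y\mapsto\|z-y\|$. By Theorem \ref{thm:fiber} this function depends measurably on $\omega$, even when $z(\omega)$ does not. A general contractive projection need not be determined by distances. The space $E$ is not separable, and so we are left with the following question.

\begin{problem}\label{prob:open}
Let $X$ be a separable constrained Banach space. Is $L^1(P,X)$ complemented in its bidual?
\end{problem}

We do not know the answer. Theorem \ref{thm:main} answers it affirmatively for $L$--embedded $X$. In general, Theorem \ref{thm:balls}(1) shows that $L^1(P,X)$ has $IP_{f,\infty}$, but by Theorem \ref{thm:example} this property alone does not produce a projection.

\end{document}
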